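# A short proof of the Jin–Lin formulas for Macdonald polynomials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jin and Lin gave eight formulas for the Macdonald polynomial $P_\lambda$ as a sum over non-attacking fillings. We prove all eight directly, assuming only that $P_\lambda$ is the monic triangular eigenfunction of Macdonald's difference operator. The proof rests on a three-term identity for matchings and an induction that removes one row of one rectangle at a time. It also gives their compressed formula and their formula for the nonsymmetric polynomials $E_\gamma$.

## 1. Introduction

### 1.1 The theorem

We write $[\mathcal P]=1$ if the statement $\mathcal P$ holds, and $[\mathcal P]=0$ otherwise.

Draw a partition $\lambda$ with columns of heights $\lambda_1\ge\lambda_2\ge\cdots$. Box $(i,j)$ lies in row $i$ from the bottom and in column $j$, and its *leg* is $\lambda_j-i$. A *block* is a maximal set of columns of equal height. A filling $\sigma$ by positive integers is *non-attacking* if

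- the entries of each row are distinct, and
- $\sigma(i+1,j)\ne\sigma(i,k)$ whenever $k>j$, and also whenever $k\neq j$ lies in the block of $j$.

It is *top-row increasing* if the top row of every block increases.

A *domino* $(a,b)$ is an entry $a$, its top, directly above an entry $b$, its bottom. It is a *descent* if $a>b$ and an *ascent* if $a<b$. Let $\operatorname{maj}(\sigma)$ be the sum of $\operatorname{leg}+1$ over the upper boxes of the descents.

A box above row 1 is *unrestricted* if its entry differs from the entry below it. For such a box $u=(i,j)$, let $\overline{\operatorname{arm}}(u)$ be the number of boxes of row $i-1$ in shorter columns, plus the number of unrestricted boxes to the left of $u$ in its own row and block. Put
$$c_\sigma=\prod_{u\text{ unrestricted}}\frac{1-t}{1-q^{\operatorname{leg}(u)+1}t^{\overline{\operatorname{arm}}(u)+1}}.$$

Place the integers in increasing order around a circle. The *arc* of a domino $(a,b)$ is the open arc from $a$ to $b$. It is $\{e:a<e<b\}$ if $a\le b$, and $\{e:e>a\text{ or }e<b\}$ if $a>b$. Thus, for $e\notin\{a,b\}$,
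$$[e\in\operatorname{arc}(a,b)]=[a>b]+[e<b]-[e<a].\tag{1}$$

Consider pairs of dominoes with four distinct entries. A *rule* says, for each $k\in\{0,1,2\}$, whether the smaller or the larger top *leads* in a pair containing $k$ descents. There are eight rules. A pair is a *skip* if the arc of the leading domino contains the bottom of the other one. Given a rule, let $\eta^\circ(\sigma)$ be the total number of

- skips formed by two dominoes in the same block and the same two rows, and
- *triples*, consisting of a domino $(a,b)$ and an entry $e\in\operatorname{arc}(a,b)$ that lies in the row of $b$ and in a shorter column.

These are the eight statistics $\eta^\circ$, $\eta\in\mathcal A^+$, of Jin and Lin. The translation is in §1.3.

**Theorem 1** ([JL, Theorem 1.3]). *For every partition $\lambda$ and each of the eight statistics,*
$$P_\lambda(X;q,t)=\sum_\sigma q^{\operatorname{maj}(\sigma)}\,t^{\eta^\circ(\sigma)}\,c_\sigma\,x^\sigma,\tag{2}$$
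*where $\sigma$ runs over the non-attacking, top-row increasing fillings and $x^\sigma=\prod_u x_{\sigma(u)}$.*

### 1.2 Previous work, and what is new

Formulas of this kind begin with Haglund, Haiman and Loehr [HHL1, HHL2]. Corteel, Mandelshtam and Williams [CMW], building on Martin's multiline queues [Mar], proved a formula like (2) with a different statistic. Their induction removes a whole row at a time, and so compares two-row queues with arbitrary labels.

The only proof of Theorem 1 that I know is the one in [JL]. It starts from the superized queue-inversion formula of Ayyer, Mandelshtam and Martin [AMM]. It recovers the formula of [CMW] using a new statistic on signed fillings, flip operators, a bijection and a sign-reversing involution. A further bijection, which uses results of [JL2], leads to $\eta^\circ$. One can replace the first part by the proof in [CMW], but the last bijection is still needed.

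The theorem is theirs, and the proof below is what is new. It uses no earlier combinatorial formula for Macdonald polynomials, no plethysm, no signed fillings and no flip operators. Two observations make it short.

1. Once we fix the set of entries in each row of each block, all eight statistics sum to the same product of matching polynomials (§§2–3).
2. If the blocks may stand in any order, we can remove the bottom row of a *single* block. The Hecke exchange relation then reduces to one three-term identity (§4).

Section 5 identifies the sum with $P_\lambda$, which completes the proof. Section 6 derives two further formulas of [JL].

Several ideas are borrowed, though everything needed from them is proved here.

- Recognising $P_\lambda$ from exchange and rotation relations is the strategy of [KT, CGW, CMW].
- Steps 1 and 2 of Lemma 2 are the independence of the pairing order in [Mar] and [CMW, §2].
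- Identity (3) is the oscillator relation of the matrix product method [CGW]. See [KOS] for its link with queues.
- Moving a column from one end of the diagram to the other comes from the Knop–Sahi recursion, as used in [HHL2] and, box by box, in [GR].

### 1.3 Translation from the notation of [JL]

Jin and Lin define $\eta^\circ=n(\lambda)-\eta-\alpha$. As they note in their §8, this counts two kinds of configurations.

The first kind are the triples $(a,b,e)$, in columns of unequal height, that are not queue inversions. In a non-attacking filling, a queue inversion is a triple with $[a>b]+[e<b]+[a<e]=1$. By (1), the remaining triples are those with $e\in\operatorname{arc}(a,b)$.

The second kind are the pairs of dominoes $(z,u),(w,v)$, in the same block and rows, that have four distinct entries whose order pattern is not in a set $\mathcal S$. Membership in $\mathcal S$ does not depend on which domino is on the left, so assume $z>w$. The twelve patterns are as follows.

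| descents | never a skip | skip only if $w$ leads | skip only if $z$ leads | always a skip |
|---|---|---|---|---|
| 0 | $u>z>v>w$ | $v>u>z>w$ | $u>v>z>w$ | |
| 1 | $z>v>w>u$ | $z>v>u>w$ and $u>z>w>v$ | $z>u>v>w$ and $v>z>w>u$ | $v>z>u>w$ |
| 2 | | $z>w>v>u$ | $z>w>u>v$ | $z>u>w>v$ |

On these patterns, each of their eight sets $\mathcal S$ consists of the "never" column together with one of the two "only if" cells from each row. So the patterns outside $\mathcal S$ are exactly the skips of one of our eight rules.

## 2. Matchings

Let $A,B$ be disjoint sets of $m$ integers each. We view a bijection $\pi:A\to B$, or *matching*, as the set of dominoes $(a,\pi(a))$. Given a way of choosing the leader of each pair, put
$$M(A,B)=\sum_\pi y^{\#\text{descents of }\pi}\;t^{\#\text{skips of }\pi}.$$
Leaders may be chosen by one of the eight rules. They may also be chosen by a linear order on $A$, with the earlier top leading.

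**Lemma 2.** *All eight rules and all linear orders give the same polynomial $M(A,B)$.*

*Proof. Step 1: linear orders, $m=2$.* Suppose $A$ and $B$ alternate around the circle. Then one matching is a skip whichever top leads, and the other is never a skip.

Otherwise, name the elements so that the cyclic order is $a,a',b,b'$, with $A=\{a,a'\}$. Whichever top leads, exactly one of the two matchings is a skip, namely the one that sends the leader to $b'$. In both matchings, the four gaps following $a,a',b,b'$ are covered by $1,2,1,0$ arcs respectively. The descents are the arcs that cover the gap from the largest element to the smallest. So the two matchings have equally many descents, and the sum does not depend on the leader.

*Step 2: linear orders, any $m$.* It suffices to exchange two elements $a,a'$ that are consecutive in the order. Let $p$ be the number of later elements. Fix $\pi$ outside $\{a,a'\}$, and let $b,b'$ be the two unused bottoms. The number of skips led by the other tops is then fixed.

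Suppose $k$ of the two dominoes at $a,a'$ are descents. By (1), the number of skips they form with a later domino with bottom $e$ is
$$k+[e<b]+[e<b']-[e<a]-[e<a'].$$
So the sum over the two completions of $\pi$ is a fixed monomial times $M(\{a,a'\},\{b,b'\})$, with $y$ replaced by $yt^p$. Step 1 applies.

*Step 3: rules.* Fix the sets $A_1,B_1$ of tops and bottoms of the descents, and let $A_0,B_0$ be their complements in $A,B$. Call an ascent $(a,b)$ and a descent $(a',b')$ a *mixed pair*. Its contribution to the number of skips is
$$\begin{aligned}
[a'<a]+[a<b'<b]&=[a'<a]+[b'<b]-[b'<a]&&\text{if the smaller top leads},\\
[b<b']+[a<a'<b]&=[b<b']+[a'<b]-[a'<a]&&\text{if the larger top leads}.
\end{aligned}$$
Each bracket on the right involves just one entry of each domino. Hence the number of mixed skips depends only on $A_0,B_0,A_1,B_1$.

The sum over matchings with these four sets is therefore a fixed power of $t$ times two factors: the $y^0$ term of $M(A_0,B_0)$ and the $y^{|A_1|}$ term of $M(A_1,B_1)$. Each factor is computed with the increasing or the decreasing order, as the rule dictates. By Step 2, we may compute both with the order that the rule uses for mixed pairs. All leaders are then chosen by one linear order. ∎

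Now let $A,B\subseteq[n]=\{1,\dots,n\}$ be any two sets of equal size, and define
$$R(A,B;y)=M(A\setminus B,\,B\setminus A)\prod_{k=1}^{|A\setminus B|}\frac{1-t}{1-yt^k}.$$
Read $1,\dots,n$ in order, writing $\mathsf U$ (upper) for each element of $A\setminus B$, $\mathsf L$ (lower) for each element of $B\setminus A$, and nothing otherwise. Both $M$ and $R$ depend on the sets only through this word, so we also write them as functions of the word. The empty word has $R=1$.

**Lemma 3.** *For words $\alpha,\beta$ such that the arguments below contain equally many $\mathsf U$'s and $\mathsf L$'s,*
$$R(\alpha\mathsf{UL}\beta)-t\,R(\alpha\mathsf{LU}\beta)=(1-t)\,R(\alpha\beta),\tag{3}$$
$$R(\alpha\mathsf U)=y\,R(\mathsf U\alpha),\qquad R(\alpha\mathsf L)=y^{-1}R(\mathsf L\alpha).\tag{4}$$

*Proof.* For (3), let the longer words have $m$ letters $\mathsf U$. Use a linear order in which the displayed $\mathsf U$ comes first.

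Suppose it is matched to a letter other than the displayed $\mathsf L$. Its arc then contains the displayed $\mathsf L$ in $\alpha\mathsf{UL}\beta$ but not in $\alpha\mathsf{LU}\beta$, and nothing else differs. These terms cancel in $M(\alpha\mathsf{UL}\beta)-tM(\alpha\mathsf{LU}\beta)$.

The matchings that join the two displayed letters contribute $M(\alpha\beta)$ for the first word and $yt^{m-1}M(\alpha\beta)$ for the second. The difference is therefore $(1-yt^m)M(\alpha\beta)$, which gives (3).

For (4), use any linear order. Moving the first letter to the end preserves the cyclic order, and hence the skips. It turns one ascent into a descent if that letter is $\mathsf U$, and does the reverse if it is $\mathsf L$. ∎

## 3. From fillings to arrays of sets

A *skyline* is a sequence of rectangular blocks $1,\dots,r$. Block $c$ has width $m_c\ge1$ and height $h_c\ge1$. There is no condition on the order of the heights. Fix $n\ge\sum m_c$.

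An *array* $S$ assigns to each *cell* $(i,c)$, $1\le i\le h_c$, an $m_c$-subset $S(i,c)\subseteq[n]$, subject to
$$S(i,d)\text{ is disjoint from }S(i,c)\text{ and from }S(i+1,c)\qquad(c<d).\tag{5}$$
Here $S(i,c)=\varnothing$ for $i>h_c$. For a cell $(i,c)$ with $i<h_c$, put
$$A=S(i+1,c),\qquad B=S(i,c),\qquad C=\bigcup_{\substack{d>c\\ h_d<h_c}}S(i,d)\ \cup\bigcup_{\substack{d<c\\ h_d\le h_c}}S(i+1,d).$$
By (5), this union is disjoint and avoids $A\cup B$. Write $\langle C,B\rangle=\#\{(e,b)\in C\times B:e<b\}$, and give the cell the *factor*
$$t^{\langle C,B\rangle-\langle C,A\rangle}\,R(A,B;y),\qquad y=q^{h_c-i}\,t^{|C|}.\tag{6}$$
Write $x^B=\prod_{j\in B}x_j$ and $x^S=\prod_{i,c}x^{S(i,c)}$. The weight $\operatorname{wt}(S)$ is $x^S$ times the product of all the factors.

**Lemma 4.** *In the variables $x_1,\dots,x_n$, the right side of (2) equals $\sum_S\operatorname{wt}(S)$, summed over the arrays on the skyline formed by the blocks of $\lambda$.*

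*Proof.* A non-attacking filling gives an array, by recording the set of entries in each row of each block. For each cell with $i<h_c$, its dominoes give a bijection $A\to B$ that fixes $A\cap B$ pointwise. This is the same as a matching $A\setminus B\to B\setminus A$. Conversely, an array together with an arbitrary choice of these matchings comes from exactly one non-attacking, top-row increasing filling.

Consider the dominoes belonging to one such cell, and suppose $k$ of them are descents. Their upper boxes have $\operatorname{leg}+1=h_c-i$, and $C$ is the set of entries of row $i$ in shorter columns.

- They contribute $k(h_c-i)$ to $\operatorname{maj}$.
- By (1), they form $k|C|+\langle C,B\rangle-\langle C,A\rangle$ triples.
- Their unrestricted upper boxes have $\overline{\operatorname{arm}}=|C|,|C|+1,\dots$, and so contribute $\prod_{l=1}^{|A\setminus B|}\frac{1-t}{1-yt^l}$ to $c_\sigma$.

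Each descent thus carries the weight $y$. Including the skips and summing over the matching gives (6), by Lemma 2. ∎

## 4. The exchange and rotation relations

Let $s_j$ exchange $x_j$ and $x_{j+1}$. On words, let it exchange positions $j$ and $j+1$. Define
$$T_jf=tf-\frac{tx_j-x_{j+1}}{x_j-x_{j+1}}\,(f-s_jf),\qquad \omega f=f(qx_n,x_1,\dots,x_{n-1}).$$
Then $T_jf=tf$ if and only if $s_jf=f$, and $T_j$ commutes with multiplication by $s_j$-invariant polynomials. Also
$$T_j^2=(t-1)T_j+t,\qquad T_j\,x_j\,T_j=t\,x_{j+1}.\tag{7}$$
It is enough to check (7) on $1$ and $x_j$, which form a basis over the invariants. There it follows from $T_j1=t$ and $T_jx_j=x_{j+1}$.

Take the ordered alphabet $1<2<\dots<r<\circ$, and put $h_\circ=0$. The *bottom word* $\mu=\mu_1\cdots\mu_n$ of an array has $\mu_j=c$ if $j\in S(1,c)$, and $\mu_j=\circ$ if $j$ does not occur in row 1. Let $G_\mu$ be the total weight of the arrays with bottom word $\mu$.

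**Proposition 5.** *For every skyline,*
$$T_jG_\mu=t^{[h_c\le h_d]}\,G_{s_j\mu}\qquad\text{if }\mu_j=c\le d=\mu_{j+1},\tag{E}$$
$$\omega\,G_{\mu_1\mu_2\cdots\mu_n}=q^{h_{\mu_1}}\,G_{\mu_2\cdots\mu_n\mu_1}.\tag{R}$$

*Proof of (R).* Obtain $S'$ from $S$ by replacing $1$ by $n$ and every other $j$ by $j-1$. If $N$ cells of $S$ contain $1$, then $\omega x^S=q^Nx^{S'}$.

In a factor (6), put $\delta=[1\in A]-[1\in B]$. Passing to $S'$ multiplies $R$ by $y^\delta$, by (4). It changes $\langle C,B\rangle-\langle C,A\rangle$ by $-\delta|C|$; note that if $1\in C$, both terms drop by $m_c$. So the factor is multiplied by $q^{(h_c-i)\delta}$.

A cell $(i,c)$ containing $1$ therefore contributes $(h_c-i+1)-(h_c-i)=1$ to the exponent of $q$ if $i>1$, and $1-h_c$ if $i=1$. The total is $N-h_{\mu_1}$. Hence $\omega\operatorname{wt}(S)=q^{h_{\mu_1}}\operatorname{wt}(S')$. ∎

*Proof of (E).* We use induction on the number of cells. The empty skyline has $G_{\circ\cdots\circ}=1$, and $T_j1=t$.

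**The recursion.** Put $h=h_1$. Delete the bottom cell of block 1, lower the rest of that block by one row, and move it to the right end, keeping its name. The new skyline has alphabet $2<\dots<r<1<\circ$, and block 1 now has height $h-1$. If $h=1$, the block and its letter disappear. Denote the polynomials of the new skyline by $G'$.

This move preserves the conditions (5) among the remaining cells. It also preserves their factors (6), because $h_d<h\iff h_d\le h-1$ and $h\le h_d\iff h-1<h_d$.

Call a position $l$ *free* if $\mu_l\in\{1,\circ\}$. For a set $A$ of free positions, let $\mu[A]$ be the word obtained from $\mu$ by writing $1$ on $A$ and $\circ$ on the other free positions. Put
$$B=\{l:\mu_l=1\},\qquad C=\{l:0<h_{\mu_l}<h\},\qquad y=q^{h-1}t^{|C|}.$$
Sorting the arrays by $A=S(2,1)$ gives $G_\mu=x^BH_\mu$. Here $H_\mu=G'_{\mu[\varnothing]}$ if $h=1$, and
$$H_\mu=\sum_A t^{\langle C,B\rangle-\langle C,A\rangle}\,R(A,B;y)\,G'_{\mu[A]}\qquad\text{if }h>1,\tag{8}$$
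where $A$ runs over the $m_1$-sets of free positions.

**Reduction to $H$.** Write $T=T_j$, and display only the letters in positions $j,j+1$. Using the original order and heights, we claim that
$$TH_{cd}=t^{[h_c\le h_d]}H_{dc}\qquad\text{if }1<c\le d\text{ or }c=d=1,\tag{9}$$
$$TH_{c1}=t^{[h_c<h]}H_{1c}\qquad\text{if }c\ne1.\tag{10}$$
In the situation of (9), the monomial $x^B$ is $s_j$-invariant, so (9) gives (E). In the remaining case of (E), the letters are $1c$ with $c\ne1$. Then (10) and (7) give
$$T(x_jH_{1c})=t^{-[h_c<h]}\,Tx_jT\,H_{c1}=t^{[h\le h_c]}\,x_{j+1}H_{c1}.$$
Multiplying by the other variables of $x^B$ gives (E) again.

If $h=1$, then (9) and (10) are the induction hypothesis with $1$ read as $\circ$. So let $h>1$, and let $\mu$ be the word on the left of (9) or (10), with letters $c,d$ in positions $j,j+1$.

**Case 1: position $j$ is not free.** The map $A\mapsto s_jA$ matches the terms of $H_\mu$ with those of $H_{s_j\mu}$. It does not change $R$, since $j\notin A\cup B$.

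If $j+1$ is not free either, the power of $t$ in (8) is also unchanged, and (9) holds term by term by induction.

If $j+1$ is free, put $\varepsilon=[h_c<h]=[j\in C]$. By induction, $TG'_{c1}=t^\varepsilon G'_{1c}$ and $TG'_{c\circ}=G'_{\circ c}$. The swap lowers $\langle C,A\rangle$ by $\varepsilon[j+1\in A]$. So $T$ sends $t^{-\langle C,A\rangle}G'_{\mu[A]}$ exactly to the corresponding expression for $s_j\mu$. The swap also lowers $\langle C,B\rangle$ by $\varepsilon[d=1]$. Hence $TH_{cd}=t^{\varepsilon[d=1]}H_{dc}$, as required.

**Case 2: both positions are free.** Now $cd$ is $11$, $\circ\circ$ or $\circ1$, and we must show that $TH_\mu=tH_{s_j\mu}$. Group the terms of (8) by $A\setminus\{j,j+1\}$. Since $j,j+1\notin C$, the power of $t$ is constant on each group and is the same for $\mu$ and $s_j\mu$. We omit it.

If $A$ contains both or neither of $j,j+1$, the group is a single term. It is the same for $\mu$ and $s_j\mu$, and by induction $T$ multiplies it by $t$.

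Otherwise the group has two terms, involving $f=G'_{1\circ}$ and $g=G'_{\circ1}$. By induction $Tf=g$, so $Tg=tf+(t-1)g$ by (7). If $c=d$, then $f$ and $g$ have equal coefficients, and $T(f+g)=t(f+g)$. If $cd=\circ1$, then for some words $\alpha,\beta$ the group contributes
$$R(\alpha\mathsf{UL}\beta)\,f+R(\alpha\beta)\,g\ \text{ to }H_{\circ1},\qquad R(\alpha\beta)\,f+R(\alpha\mathsf{LU}\beta)\,g\ \text{ to }H_{1\circ}.$$
Applying $T$ to the first expression gives
$$t\,R(\alpha\beta)\,f+\bigl(R(\alpha\mathsf{UL}\beta)-(1-t)R(\alpha\beta)\bigr)\,g.$$
By (3), this is $t$ times the second. ∎

## 5. Proof of Theorem 1

Let $\tau_j$ replace $x_j$ by $qx_j$, and put
$$\varphi_{jl}=\frac{tx_j-x_l}{x_j-x_l},\qquad D=\sum_{j=1}^n\Bigl(\prod_{l\ne j}\varphi_{jl}\Bigr)\tau_j.$$
We use one standard fact [Mac, Chapter VI, §§3–4]. The polynomials
$$P_\kappa(x_1,\dots,x_n)=m_\kappa+(\text{terms lower in dominance order}),\qquad \ell(\kappa)\le n,$$
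form a basis of the symmetric polynomials, and they are eigenfunctions of $D$ with the distinct eigenvalues $\sum_jq^{\kappa_j}t^{n-j}$.

Take the skyline of $\lambda$, so that $h_1>\dots>h_r$. Let $V$ be the $\mathbb Q(q,t)$-span of the $G_\mu$, and let $F=\sum_\mu G_\mu$. By Lemma 4, it suffices to prove $F=P_\lambda$ for every $n\ge\ell(\lambda)$.

**Symmetry.** By (E) and (7), we have $T_jG_{cc}=tG_{cc}$ and, for $c<d$,
$$T_jG_{cd}=G_{dc},\qquad T_jG_{dc}=tG_{cd}+(t-1)G_{dc}.$$
So $T_jV\subseteq V$ and $T_jF=tF$ for all $j$. In particular, $F$ is symmetric.

**Leading terms.** Row $i$ of an array consists of $\lambda'_i$ distinct entries. So any $k$ exponents of $x^S$ have sum at most
$$\sum_i\min(k,\lambda'_i)=\lambda_1+\dots+\lambda_k.\tag{11}$$
Suppose the exponents are a rearrangement of $\lambda$. Equality in (11) for $k=\lambda_i'$ shows that row $i$ consists of the indices whose exponent is at least $i$. Hence each row is contained in the row below it.

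By (5), it follows that $S(i+1,c)\subseteq\bigcup_{d\le c}S(i,d)$. Taking $c=1,2,\dots$ in turn gives $S(i+1,c)=S(i,c)$ whenever $i<h_c$. So $S$ is constant on each block, and all its factors equal $1$. Therefore
$$\text{the coefficient of }\textstyle\prod_jx_j^{h_{\nu_j}}\text{ in }G_\mu\text{ is }[\mu=\nu].$$
Consequently $x^\lambda$ has coefficient $1$ in $F$. Moreover, if $\sum a_\mu G_\mu$ is symmetric, then all the $a_\mu$ are equal. So every symmetric element of $V$ is a multiple of $F$.

**$F$ is an eigenfunction of $D$.** Put
$$D_k=\sum_{j\ge k}\Bigl(\prod_{l\ge k,\ l\ne j}\varphi_{jl}\Bigr)\tau_jF.$$
Then $D_{n+1}=0$. Since $F$ is symmetric, $D_n=\tau_nF=\omega F$, which lies in $V$ by (R). For $k<n$ we have
$$D_k=(1+T_k)D_{k+1}-tD_{k+2}.\tag{12}$$
To see this, write $1+T_k=\varphi_{k+1,k}+\varphi_{k,k+1}s_k$. The term $j=k+1$ of $D_{k+1}$ produces the terms $j=k$ and $j=k+1$ of $D_k$. For $j\ge k+2$ we need
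$$\varphi_{jk}\,\varphi_{j,k+1}=\varphi_{k+1,k}\,\varphi_{j,k+1}+\varphi_{k,k+1}\,\varphi_{jk}-t.$$
This holds because both sides, as functions of $x_j$, have the same simple poles and residues and tend to $t^2$ at infinity.

By (12) and descending induction, $DF=D_1$ lies in $V$. It is symmetric, so it is a multiple of $F$.

Thus $F$ is a nonzero multiple of a single $P_\kappa$. Since $x^\kappa$ occurs in $F$, (11) gives $\kappa\le\lambda$. Since $x^\lambda$ occurs in $P_\kappa$, we have $\lambda\le\kappa$. Comparing the coefficients of $x^\lambda$ gives $F=P_\lambda$. ∎

## 6. Two further formulas

### 6.1 The compressed formula

Call a non-attacking, top-row increasing filling *sorted* if, in each block and each pair of consecutive rows, the bottoms of the descents are in the same relative order as their tops. For a descent $(a,b)$, let $k_b$ be the number of descents $(a',b')$ in the same block and rows with $b'\le b<a'$. Put
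$$d_\sigma(t)=\prod_{\text{descents }(a,b)}(1+t+\dots+t^{k_b-1}).$$
This is the $d_\sigma(t)$ of [JL]. They write it with one $t$-binomial for each value $b$, and that binomial equals $1+\dots+t^{k_b-1}$ if $b$ is the bottom of a descent and $1$ otherwise.

**Corollary 6** (the tableau formula of [JL, Theorem 1.4]). *Suppose the smaller top leads in pairs of two descents; equivalently, $(z>w>u>v)\in\mathcal S$. Then*
$$P_\lambda=\sum_{\sigma\text{ sorted}}q^{\operatorname{maj}(\sigma)}\,t^{\eta^\circ(\sigma)}\,d_\sigma(t)\,c_\sigma\,x^\sigma.$$

*Proof.* Encode the fillings as in Lemma 4. Fix the array and the ascents of every matching. For each cell, it remains to match a set $A_1$ to a set $B_1$ by descents. By the proofs of Lemmas 2 and 4, only the number of skips between two descents depends on this choice.

By the table in §1.3, these skips are of two types. The number with $z>u>w>v$ is $\langle A_1,B_1\rangle$, which is fixed. Those with $z>w>v>u$ are the inversions of the matching.

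Match the bottoms in decreasing order. The bottom $b$ has $k_b$ available tops, whatever the earlier choices were. Choosing the $l$-th largest creates $l-1$ inversions with smaller bottoms, and always choosing the largest gives the sorted matching. Summing over all choices therefore multiplies the weight of the sorted filling by $d_\sigma(t)$. ∎

Jin and Lin go on to index this sum by integer sequences, to write out the coefficient of $m_\mu$ in $P_\lambda$. We do not repeat that transcription.

### 6.2 The nonsymmetric formula

For $\gamma\in\mathbb N^n$, draw columns of heights $\gamma_1,\dots,\gamma_n$ above a row $0$ filled with $1,\dots,n$. Blocks are now maximal runs of adjacent columns of equal height. Non-attacking fillings, dominoes, unrestricted boxes and $\operatorname{maj}$ are defined as before, with row $0$ as the bottom row. The monomial $x^\sigma$ omits row $0$.

The *outer arm* of $u=(i,j)$ consists of the boxes outside the block of $u$ of the following two kinds:

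- $(i-1,k)$ with $k>j$ and $\gamma_k<\gamma_j$;
- $(i,k)$ with $k<j$ and $\gamma_k\le\gamma_j$.

Define triples, $\overline{\operatorname{arm}}$, $c_\sigma$ and $\eta^\circ$ as in §1.1, with the outer arm in place of the boxes of row $i-1$ in shorter columns. A ninth statistic, $\overline{\operatorname{quadinv}}$, is defined like $\eta^\circ$, except that a pair of dominoes with four distinct entries counts when the arc of the right one contains the top of the left one.

**Corollary 7** ([JL, Theorem 1.5]). *For each of these nine statistics $\vartheta$,*
$$E_\gamma=\sum_\sigma q^{\operatorname{maj}(\sigma)}\,t^{\vartheta(\sigma)}\,c_\sigma\,x^\sigma,$$
*summed over the non-attacking fillings with entries in $[n]$.*

In [JL], where the proof is sketched, $c_\sigma$ appears as an uncancelled quotient. Suppose a row of a block has width $m$, outer arm of size $p$, and $k$ unrestricted boxes. Their denominator uses the arm values $p,\dots,p+m-1$ and their numerator uses $p+k,\dots,p+m-1$, which leaves our $c_\sigma$. Stewart [St] has conjectured a further compression and proved special cases; we do not address it.

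*Proof.* We use the standard characterization of $E_\gamma$, in the conventions of [CMW, §1]. The $E_\gamma$ form a basis of joint eigenfunctions of the operators
$$Y_j=T_j^{-1}\cdots T_{n-1}^{-1}\,\omega\,T_1\cdots T_{j-1}.$$
The eigenvalue of $Y_j$ on $E_\gamma$ is $q^{\gamma_j}$ times a power of $t$, and $x^\gamma$ has coefficient $1$ in $E_\gamma$.

Take the skyline of the diagram including row $0$, so that the column heights are $\gamma_j+1$. Let $\mu$ be its weakly increasing bottom word. For $\vartheta=\eta^\circ$, the proof of Lemma 4 shows that the sum equals $G_\mu/(x_1\cdots x_n)$. The only change is that the bottom row, rather than the top row, fixes the order of the columns.

Apply $Y_j$ to $G_\mu$. By (E), the operator $T_1\cdots T_{j-1}$ moves the letter $\mu_j$ to the front. By (R), $\omega$ moves it to the end. By (E) again, the inverse operators return it to position $j$. The accumulated scalar is $q^{\gamma_j+1}$ times a power of $t$. So $G_\mu/(x_1\cdots x_n)$ is a multiple of $E_\gamma$.

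As in §5, an array contributing to $x^\gamma$ has $\{j:\gamma_j+1\ge i\}$ as its $i$-th row. Working upwards, and from left to right in each row, (5) forces it to be constant on each block. So the multiple is $1$.

For $\overline{\operatorname{quadinv}}$, replace each domino $(a,b)$ by $(n+1-b,\,n+1-a)$. This preserves descents. It turns the counted pairs into the skips for a linear order, namely the order obtained by reading the lower row from right to left. Sum over the arrangements of the rows from the top down. By Lemma 2, we obtain (6) with $R(\alpha)$ replaced by $R^*(\alpha)=R(\alpha^*)$, where $\alpha^*$ is $\alpha$ reversed with $\mathsf U$ and $\mathsf L$ interchanged. The function $R^*$ also satisfies (3) and (4) and equals $1$ on the empty word. These are the only properties of $R$ used in Proposition 5 and above, so the same proof applies. ∎
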